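\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\mf}{\mathfrak}
\newcommand{\Lie}{\mathcal L}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{sc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title[Cocompact Ricci solitons]{Ricci solitons with cocompact isometry group}
\author{Claude}
\date{Autonomous unpublished manuscript}
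\maketitle

\begin{abstract}
We determine the structure of Ricci solitons whose isometry group acts cocompactly, and show that such a soliton is algebraic whenever it is semi-algebraic. As an application, an expanding soliton with a connected cocompact group of isometries is the product of a solvsoliton and a compact Einstein manifold. For disconnected groups, non-algebraic expanding solitons exist in every dimension $n\geq 4$.
\end{abstract}

\section{Introduction}

Let $(M,g)$ be a complete, connected Riemannian manifold. It is a \emph{Ricci soliton} with constant $c\in\R$ if some vector field $X$, called a \emph{soliton field}, solves
\begin{equation}\label{eq:soliton}
\ric_g=cg+\tfrac12\Lie_Xg .
\end{equation}
We regard $c$ as fixed, so that $X$ is determined up to a Killing field. Throughout, $G$ is the full isometry group, $G_0$ is its identity component, and $\mf g$ is the Lie algebra of Killing fields. The soliton is \emph{cocompact} if $M/G$ is compact. This class contains the homogeneous solitons, the compact solitons, and the solitons which cover a closed Riemannian manifold.

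Every soliton field normalizes $\mf g$, and so defines a derivation $Y\mapsto[Y,X]$ of $\mf g$. If $X_p=0$, this derivation preserves the isotropy algebra at $p$ and acts as $(\nabla X)_p$ on the tangent space of the orbit. Accordingly, we call the soliton \emph{semi-algebraic} if each $p\in M$ is a zero of some soliton field. We call it \emph{algebraic} if that field can be chosen with $(\nabla X)_p$ symmetric, that is, with
$$\Ric_p=c\Id+(\nabla X)_p .$$
On a homogeneous space these are the usual notions. The model examples are the \emph{solvsolitons}: left-invariant metrics on simply-connected solvable groups with $\Ric=c\Id+D$ for a derivation $D$ \cite{Lau11}.

Jablonski proved that homogeneous solitons are semi-algebraic \cite{Jab15} and then, using the structure theory of Lafuente--Lauret \cite{LL14}, that they are algebraic \cite{Jab14}. After the solution of the Alekseevskii conjecture by B\"ohm--Lafuente \cite{BL23}, the expanding ones are known to be solvsolitons. Beyond the homogeneous case there are two lines of work. For \emph{Einstein} metrics with $c<0$ and a \emph{connected} cocompact group, B\"ohm--Lafuente conjectured that $M$ is the product of a homogeneous space and a compact manifold. They proved this for unimodular groups \cite{BL25}, and Martinez Wagner recently proved it in general \cite{MW26}. For solitons, Lott \cite{Lot07,Lot10} and Lafuente--Thompson \cite{LT25} considered bundles of nilpotent groups over a closed manifold, under further assumptions which hold for limits of collapsing Ricci flows. They reduced \eqref{eq:soliton} to a harmonic-Einstein system on the base, with volume-preserving monodromy.

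Our main result assumes only that $M/G$ is compact. To state it, let $S$ be a Lie group and $(B,g_B)$ a Riemannian manifold. A smooth family $\{h_b\}_{b\in B}$ of left-invariant metrics on $S$ gives a metric $h_b+g_B$ on $S\times B$. The shape operators of the fibers $S\times\{b\}$ are
$$L_x=\tfrac12h^{-1}\partial_xh\in\End(\mf s),\qquad x\in TB,$$
and their mean curvature vector is $H=-\nabla\varphi_B$, where $\varphi_B=\frac12\log\det h_b$. We view $L$ as a matrix-valued one-form on $B$.

\begin{thm}\label{thm:main}
Let $(M,g)$ be a cocompact Ricci soliton with $c<0$. Then $(M,g)$ is isometric to $(S\times B,\,h_b+g_B)$, where $S$ is simply-connected and completely solvable, $B$ is complete, the fibers $S\times\{b\}$ are the $G_0$-orbits, and the following hold.
\begin{enumerate}
\item[(i)] There is a derivation $D$ of $\mf s$ such that $\Ric(S,h_b)=c\Id+D$ for all $b\in B$.
\item[(ii)] Each $L_x$ is a derivation of $\mf s$, and $\tr(L_x\circ\ad U)=0$ for all $U\in\mf s$.
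\item[(iii)] $\dv L=0$ and $\ric_B(x,y)=c\,g_B(x,y)+\tr(L_xL_y)$.
\item[(iv)] The isometries of the form $(s,b)\mapsto(a(s),\gamma(b))$, with $a\in\Aut(S)$ and $\gamma\in\Isom(B)$, act cocompactly on $B$.
\end{enumerate}
Conversely, if $S$ is simply-connected, then any metric $h_b+g_B$ satisfying (i)--(iv) is a cocompact Ricci soliton. Extending $D$ by zero on $TB$, its Ricci operator is
\begin{equation}\label{eq:main}
\Ric=c\Id+D+\nabla H .
\end{equation}
\end{thm}

Either factor may be a point. By (i) and (ii), the $G_0$-orbits are mutually isometric solvsolitons; in particular, there are no singular orbits. Condition (iii) is the harmonic-Einstein system of \cite{Lot07,LT25}, with $\dv L=0$ saying that $b\mapsto h_b$ is a harmonic map. Every compact Einstein manifold with $c<0$ can serve as $B$, so one cannot expect an explicit list of bases.

\begin{cor}\label{cor:algebraic}
A cocompact Ricci soliton is algebraic if and only if it is semi-algebraic. When $c<0$, this happens if and only if the $G_0$-orbits are minimal, and the eigenvalues of $\Ric$ are then constant. The orbits are minimal whenever $G$ is unimodular or $\operatorname{Hom}(G/G_0,\R)=0$.
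\end{cor}

A Lie group with a lattice is unimodular. Hence every expanding soliton which is the Riemannian universal cover of a closed manifold is algebraic.

\begin{cor}\label{cor:splitting}
If a connected group of isometries acts cocompactly on a Ricci soliton with $c<0$, then the soliton is the Riemannian product of a solvsoliton and a compact Einstein manifold. In particular, it is algebraic.
\end{cor}

Corollary \ref{cor:splitting} extends the theorem of \cite{MW26} from Einstein metrics to solitons. For disconnected groups, Theorem \ref{thm:main} appears to be new even for Einstein metrics. Neither \cite{MW26} nor the Alekseevskii conjecture is used in the proof, so both are recovered.

The natural remaining question is whether every cocompact expanding soliton is algebraic, as the homogeneous and the compact ones are. The answer is no: the term $\nabla H$ in \eqref{eq:main} cannot be removed.

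\begin{thm}\label{thm:example}
Cocompact Ricci solitons with $c<0$ are algebraic in dimensions $n\leq 3$. In each dimension $n\geq4$ there are cocompact Ricci solitons with $c<0$ and non-constant scalar curvature, and these are not semi-algebraic.
\end{thm}

\begin{remark*}
The main theorem of \cite{Jab14} concerns an arbitrary transitive group, and that version also follows. A homogeneous soliton is semi-algebraic, since its Killing fields span each tangent space, so it is algebraic. If $X$ is any soliton field vanishing at $p$, then $(\nabla X)_p=(\Ric_p-c\Id)+(\nabla Y)_p$ for a Killing field $Y$ vanishing at $p$. The two summands commute, so $(\nabla X)_p$ is normal. Hence, if a derivation of a transitive Lie algebra induces $(\nabla X)_p$, the hyperbolic part of its real Jordan decomposition is a derivation inducing the symmetric map $\Ric_p-c\Id$.
\end{remark*}

The proof borrows several ideas. The weight $\beta$ comes from Lauret \cite{Lau10}. The $\beta$-weighted volume of the orbits, the modified Helmholtz decomposition, and the passage to a parabolic subgroup come from B\"ohm--Lafuente \cite{BL18,BL23}. We combine these with Perelman's weighted scalar curvature \cite{Per02}, in the spirit of the expander entropies of \cite{FIN05,Lot10}. As in \cite{Jab14}, the key orthogonality relation is obtained by varying a scalar curvature along diffeomorphisms. The commutation relations and the harmonic functions in Lemma \ref{lem:parallel} have counterparts for Einstein metrics in \cite{Heb98,MW26}.

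\section{Ricci solitons by type}

From now on the soliton is cocompact. We identify symmetric $2$-tensors with endomorphisms, and write $\ip{A,A'}=\tr(A^tA')$. Three elementary facts will be used repeatedly.
\begin{itemize}
\item As $\Lie_Xg$ is $G$-invariant, $\gamma_*X-X$ and $[Y,X]$ are Killing fields for all $\gamma\in G$ and $Y\in\mf g$.
\item A vector field $V$ with $\Lie_Vg$ bounded is complete, because its radial component grows at most linearly along geodesics.
\item A function invariant under a cocompact group attains its extrema. If it is a subsolution of $\Delta+Y$ for some vector field $Y$, it is constant by the strong maximum principle.
\end{itemize}

For a function $f$, put $\dv_f=e^f\dv(e^{-f}\,\cdot\,)$, $\Delta_f=\dv_f\nabla$, and
$$\Ric_f=\Ric+\nabla^2f,\qquad \scal_f=\scal+2\Delta f-|\nabla f|^2=\tr\Ric_f+\Delta_ff .$$
For any vector field $V$, with $E=\frac12\Lie_Vg$, we have
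\begin{align}
\dv_f\Ric_f&=\tfrac12\,d\scal_f,\label{eq:bianchi}\\
V(\scal_f)&=-2\ip{\Ric_f,E}+2\dv_f\dv_fE-2\Delta_f(\dv_fV).\label{eq:variation}
\end{align}
These are the weighted Bianchi identity and the first variation of $\scal_f$ in the direction $(\Lie_Vg,Vf)$; compare \cite[\S1]{Per02}.

\subsection*{Shrinking solitons}
Let $c>0$. We argue as Petersen--Wylie \cite{PW09} do in the homogeneous case. A shrinker with bounded curvature has a soliton field of the form $-\nabla f$ \cite{Nab10}, and $f$ is proper and bounded below \cite{CZ10}. The functions with vanishing Hessian split $M$ isometrically as $\R^k\times M'$, where $M'$ carries no non-constant such function, and $G=\Isom(\R^k)\times\Isom(M')$. After a translation, the equation $\nabla^2f=cg-\ric$ gives $f=\frac c2|z|^2+f'$, with $z\in\R^k$ and $f'$ a function on $M'$.

For $\gamma\in\Isom(M')$, the function $f'\circ\gamma-f'$ has vanishing Hessian. So it is constant, and comparing minima shows that it is zero. Thus $f'$ is bounded as well as proper, and $M'$ is compact.

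Suppose $M$ is semi-algebraic. Then $\nabla f'$ agrees at each point with a Killing field of $M'$. These annihilate $f'$, so $\nabla f'=0$ and $M'$ is Einstein. The soliton fields $-c(z-z_0)$, $z_0\in\R^k$, show that $M$ is algebraic.

\subsection*{Steady solitons}
Let $c=0$. Equation \eqref{eq:variation}, with $f=0$ and $V=X$, reads $(\Delta+X)\scal=-2|\Ric|^2$. Hence $\scal$ is constant and $\Ric=0$. The soliton field $X=0$ shows that $M$ is algebraic.

\subsection*{Expanding solitons}
For the rest of the paper, $c<0$. We prepare four lemmas, beginning with a Bochner formula for the volume of nilpotent orbits. For Killing fields $U,W$ and a tangent vector $v$, the skew-symmetry of $\nabla U$ and $\nabla W$ gives
\begin{equation}\label{eq:killing}
2\ip{\nabla_vU,W}=v\ip{U,W}+\ip{[U,W],v}.
\end{equation}

\begin{lemma}\label{lem:bochner}
Let $\mf f$ be a nilpotent Lie algebra of Killing fields with a basis $\{U_i\}$ which is orthonormal at $p$. Put $\varphi_{\mf f}=\frac12\log\det(\ip{U_i,U_j})$. Let $\Pi$ be the orthogonal projection of $T_pM$ onto $\mf f(p)$, and let $\{y_a\}$ be an orthonormal basis of $\mf f(p)^\perp$. Then, at $p$,
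$$\Delta\varphi_{\mf f}+\ip{\Ric,\Pi}=-\tfrac14\sum_{i,j,k}\ip{[U_i,U_j],U_k}^2+\sum_{i,a,b}\ip{\nabla_{y_a}U_i,y_b}^2 .$$
\end{lemma}

\begin{proof}
Write $h_{ij}=\ip{U_i,U_j}$ and $\mu_{ij}^k=\ip{[U_i,U_j],U_k}_p$. Since $\frac12\Delta h_{ii}=|\nabla U_i|^2-\ric(U_i,U_i)$, the left side equals $\sum|\nabla U_i|^2-\frac12\sum|\nabla h_{ij}|^2$. Split each $\nabla U_i$ into blocks along $\mf f(p)\oplus\mf f(p)^\perp$ and use \eqref{eq:killing}. The two mixed blocks contribute $\frac12\sum(y_ah_{ij})^2$, which cancels the same term in $\frac12\sum|\nabla h_{ij}|^2$. The block on $\mf f(p)$ contributes $\frac14\sum(U_kh_{ij})^2+\frac14\sum(\mu_{ij}^k)^2$. Finally, $U_kh_{ij}=\mu_{ki}^j+\mu_{kj}^i$ and $\tr(\ad U_k)^2=0$, so $\sum(U_kh_{ij})^2=2\sum(\mu_{ij}^k)^2$.
\end{proof}

Next we choose a group adapted to $X$. Let $\mf r$ be the radical of $\mf g$, and let $\mf m\oplus\mf a_0\oplus\mf n_0$ be a minimal parabolic subalgebra of the semisimple algebra $\mf g/\mf r$. Here $\mf m$ is compact and contains the compact factors. Let $\mf p\subset\mf g$ be its preimage and $\mf n$ the nilradical of $\mf p$. Then
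$$\mf p/\mf n=\mf z\oplus\mf k,$$
where $\mf z=(\rad\mf p)/\mf n$ is the center and $\mf k\cong[\mf m,\mf m]$ is compact semisimple. Let $N\subset G$ be the connected subgroup with Lie algebra $\mf n$.

\begin{lemma}\label{lem:group}
After adding a Killing field to $X$, there is a closed subgroup $P\subset G$ with Lie algebra $\mf p$, acting cocompactly on $M$, such that:
\begin{enumerate}
\item[(a)] $[X,\mf p]\subset\mf n$, and $\gamma_*X-X\in\mf n$ for all $\gamma\in P$;
\item[(b)] $P$ acts trivially on $\mf z$, so that $P/N$ is unimodular;
\item[(c)] $N$ is closed and simply-connected, and acts freely on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\hat P$ be the normalizer of $\mf p$ in $G$. Minimal parabolic subalgebras are self-normalizing, and they form a single compact orbit of the inner automorphism group. So $\hat P$ has Lie algebra $\mf p$ and $G/\hat P$ is compact.

The derivation $\ad X$ is inner on $\mf g/\mf r$, so we may arrange that $[X,\mf g]\subset\mf r\subset\rad\mf p$. A derivation maps the radical into the nilradical. Hence the derivation induced on $\mf p/\mf n$ kills $\mf z$ and maps $\mf k$ into $\mf k\cap\mf z=0$. That is, $[X,\mf p]\subset\mf n$. For $\gamma\in\hat P$, the Killing field $Y=\gamma_*X-X$ then satisfies $[Y,\mf p]\subset\mf n$, so $Y\in\rad\mf p$.

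It follows that $\hat P$ normalizes the solvable algebra $\R X+\rad\mf p$, and permutes the finitely many weights of this algebra on $\mf n\otimes\mathbb C$. Let $P$ be the closed subgroup of finite index fixing every weight. For $\gamma\in P$ and $Z\in\R X+\rad\mf p$, the element $\gamma_*Z-Z$ of $\rad\mf p$ is annihilated by all weights. So it acts nilpotently on $\mf n$, hence on $\mf p$, and therefore lies in $\mf n$. This proves (a) and (b), since $P$ also preserves the Killing form of $\mf k$.

The closure of $N$ is connected, nilpotent and normal in $P$, so $N$ is closed. Its unique maximal compact subgroup is a torus $T$, and for (c) it suffices to show that $T$ is trivial. Both $P$ and the flow of $X$ normalize $N$, so they preserve the integer lattice in $\mf t$. Thus $[X,\mf t]=0$, and for a basis $\{U_i\}$ of $\mf t$ the function $\det(\ip{U_i,U_j})$ is $P$-invariant. This function is not identically zero, because an effective torus action is free on an open set. From $[X,\mf t]=0$ and \eqref{eq:soliton} we get $\ip{\Ric,\Pi}=c\dim T+X\varphi_{\mf t}$. At a maximum of $\varphi_{\mf t}$, Lemma \ref{lem:bochner} now gives
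$$0\geq(\Delta+X)\varphi_{\mf t}\geq-c\dim T .$$
Hence $T$ is trivial.
\end{proof}

Thus $M\to Q:=M/N$ is a principal bundle and a Riemannian submersion. The unimodular group $\Lambda=P/N$ acts properly, isometrically and cocompactly on $Q$, and $X$ projects to a $\Lambda$-invariant field $X_Q$. The words \emph{vertical} and \emph{horizontal} will refer to this submersion.

Although $Q/\Lambda$ may be singular, we can integrate over it. Choose $\kappa\in C_c^\infty(Q)$ with $\kappa\geq0$ and $\int_\Lambda\kappa(\gamma q)\,d\gamma=1$ for all $q$. For an invariant function $F$, set $\int_{Q/\Lambda}F=\int_Q\kappa F$. The next lemma holds for any proper, isometric, cocompact action of a unimodular Lie group on a connected manifold. For smooth orbit spaces, part (b) is the modified Helmholtz decomposition of \cite{BL23}.

\begin{lemma}\label{lem:integration}
Let $Y$ be a $\Lambda$-invariant vector field on $Q$. Then
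\begin{enumerate}
\item[(a)] $\int_{Q/\Lambda}\dv Y=0$;
\item[(b)] there is a smooth invariant function $u>0$ with $\Delta u=\dv(uY)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\eta\in C_c(Q)$, let $\bar\eta(q)=\int_\Lambda\eta(\gamma q)\,d\gamma$. Fubini's theorem and unimodularity give $\int_Q\eta F=\int_{Q/\Lambda}\bar\eta F$ for invariant $F$. Taking $\eta=Y\kappa$, for which $\bar\eta=Y\bar\kappa=0$, proves (a).

The same identity shows that an invariant function which solves an invariant equation weakly against invariant test functions is a weak solution on $Q$. As the translates of a compact set cover $Q$, the local elliptic estimates and Rellich's theorem apply to the Sobolev spaces of invariant functions. So the Fredholm alternative holds for $\Delta+Y$ on invariant functions, as on a closed manifold. The kernel consists of the constants. Hence the kernel of the adjoint $\Delta-\dv(\,\cdot\,Y)$ is spanned by one smooth function $u\not\equiv0$, and $(\Delta+Y)\eta=F$ is solvable whenever $\int_{Q/\Lambda}Fu=0$. If $u$ changed sign, we could take $F>0$ here, which is absurd at a maximum of $\eta$. So we may assume $u\geq0$, and then $u>0$ by the strong maximum principle.
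\end{proof}

We quote one result from geometric invariant theory. See \cite[\S2]{Lau10}, \cite[\S\S4--7]{BL18} and \cite[\S4, App.~D]{BL23}, or the summary in \cite[\S3]{BL25}. In those papers the endomorphism below is, up to normalization, called $\beta^+$.

\begin{lemma}[Lauret, B\"ohm--Lafuente]\label{lem:beta}
Let $\mf n$ be a nilpotent Lie algebra. There are $\Aut(\mf n)$-invariant ideals $\mf n=\mf n_1\supset\dots\supset\mf n_r$ and numbers $0=b_0<b_1<\dots<b_r$ with the following properties. Given any inner product on $\mf n$, let $\Pi_s$ be the orthogonal projection onto $\mf n_s$, and put $\beta=\sum_s(b_s-b_{s-1})\Pi_s$. Then:
\begin{enumerate}
\item[(a)] $\tr\beta^2=\tr\beta$;
\item[(b)] the bracket of eigenvectors of $\beta$ with eigenvalues $\lambda$ and $\lambda'$ lies in the sum of the eigenspaces with eigenvalues at least $\lambda+\lambda'$;
\item[(c)] $\sum_s(b_s-b_{s-1})\log|\det(a|_{\mf n_s})|=\log|\det a|$ for all $a\in\Aut(\mf n)$.
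\end{enumerate}
\end{lemma}

For abelian $\mf n$ one takes $\beta=\Id$. If $\mf n=0$, all vertical objects below are zero.

Each $p\in M$ determines an inner product $h_p(U,W)=\ip{U,W}_p$ on $\mf n$, and hence endomorphisms $\Pi_s$ and $\beta$ of the vertical space at $p$. We extend them by zero on the horizontal space, obtaining $P$-invariant tensors on $M$. Using fixed bases of the $\mf n_s$, define
$$\varphi_s=\tfrac12\log\det(h|_{\mf n_s}),\qquad\varphi=\varphi_1,\qquad\psi=\sum_s(b_s-b_{s-1})\varphi_s .$$
For $\gamma\in P$ we have $\varphi_s\circ\gamma=\varphi_s-\log|\det(\gamma_*|_{\mf n_s})|$. So these functions descend to $Q$, their gradients are $P$-invariant, and $\varphi-\psi$ is $P$-invariant by Lemma \ref{lem:beta}(c). For horizontal $x$, the shape operator is given by $\ip{L_xU,W}=\ip{\nabla_xU,W}=\frac12\,x\,h(U,W)$. In particular, $d\varphi(x)=\tr L_x$ and $d\psi(x)=\ip{\beta,L_x}$.

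Apply Lemma \ref{lem:integration}(b) to $Y=X_Q+\nabla\varphi$, write $u=e^w$, and set
$$f=\varphi-w,\qquad V=X+\nabla f,\qquad E=\tfrac12\Lie_Vg .$$
Then $\nabla f$, $E$ and $f-\psi$ are $P$-invariant, $V$ projects to an invariant field $V_Q$, and
\begin{equation}\label{eq:gauge}
\Ric_f=c\Id+E,\qquad\dv_Q(e^wV_Q)=0 .
\end{equation}
The heart of the proof of Theorem \ref{thm:main} is the identity
\begin{equation}\label{eq:key}
\Ric_f=c(\Id-\beta).
\end{equation}

\section{The proof of Theorem \ref{thm:main}}

For a $P$-invariant function $F$ on $M$, write $\Av F=\int_{Q/\Lambda}Fe^w$.

\begin{lemma}\label{lem:key}
With the choices above:
\begin{enumerate}
\item[(a)] $\Av\ip{E,\Ric_f}=\Av\ip{E,\Id-\beta}=\Av\Delta_f\psi=0$.
\item[(b)] The function $\mathcal E=\Delta_f\psi+\ip{\Ric_f,\beta}$ is non-negative. If it vanishes identically, then the horizontal distribution is integrable, and at every point $\beta$ is a derivation of $\mf n$ commuting with all the $L_x$.
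\end{enumerate}
\end{lemma}

We first show how the lemma gives \eqref{eq:key}.

\begin{proof}[Verification of \eqref{eq:key}]
By \eqref{eq:gauge}, $\Ric_f-c(\Id-\beta)=E+c\beta$. Since $\ip{\beta,\Id-\beta}=0$, we get
\begin{align*}
|\Ric_f-c(\Id-\beta)|^2&=\ip{E+c\beta,\ \Ric_f-c(\Id-\beta)}\\
&=\ip{E,\Ric_f}-c\ip{E,\Id-\beta}+c\,\mathcal E-c\,\Delta_f\psi .
\end{align*}
Therefore $\Av|\Ric_f-c(\Id-\beta)|^2=c\Av\mathcal E\leq0$. This proves \eqref{eq:key}, and also that $\mathcal E\equiv0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
(a) Let $Y$ be a vector field normalizing $\mf n$, with projection $Y_Q$, and let $\delta$ be the derivation $U\mapsto[U,Y]$ of $\mf n$. For $U,W\in\mf n$,
$$(\Lie_Yg)(U,W)=Yh(U,W)+h(\delta U,W)+h(U,\delta W),$$
while on horizontal vectors $\Lie_Yg$ agrees with $\Lie_{Y_Q}g_Q$. Taking traces gives
\begin{equation}\label{eq:traces}
\ip{\tfrac12\Lie_Yg,\Pi_s}=Y\varphi_s+\tr(\delta|_{\mf n_s}),\qquad \dv_fY=e^{-w}\dv_Q(e^wY_Q)+\tr\delta .
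\end{equation}
If $Y$ is $P$-invariant, then $\delta=0$, and Lemma \ref{lem:integration}(a) gives $\Av\dv_fY=0$. This applies to $\nabla\psi$ and to $\dv_fE$. Likewise, for an invariant function $F$, \eqref{eq:gauge} gives $e^w\,VF=\dv_Q(e^wFV_Q)$, so $\Av(VF)=0$.

Now take $Y=V$. By \eqref{eq:gauge} and \eqref{eq:traces}, $\dv_fV=\tr\delta$ is constant. So the last term of \eqref{eq:variation} vanishes, and averaging that equation yields $\Av\ip{E,\Ric_f}=0$. Moreover, $\tr E=Vf+\tr\delta$. Differentiating Lemma \ref{lem:beta}(c) and using \eqref{eq:traces}, we find $\ip{E,\beta}=V\psi+\tr\delta$. Hence $\ip{E,\Id-\beta}=V(f-\psi)$. This has average zero because $f-\psi$ is invariant.

(b) For $U\in\mf n$ we have $\nabla^2f(U,U)=\frac12\ip{\nabla f,\nabla|U|^2}$. So $\ip{\nabla^2f,\beta}=\ip{\nabla f,\nabla\psi}$, and
$$\mathcal E=\Delta\psi+\ip{\Ric,\beta}=\sum_s(b_s-b_{s-1})\big(\Delta\varphi_s+\ip{\Ric,\Pi_s}\big).$$
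Fix $p$, an orthonormal horizontal basis $\{x_a\}$, and an $h_p$-orthonormal basis $\{U_i\}$ of $\mf n$ with $\beta_pU_i=\lambda_iU_i$. Put $\mu_{ij}^k=\ip{[U_i,U_j],U_k}_p$. The ideal $\mf n_s$ is spanned by the $U_i$ with $\lambda_i\geq b_s$. If $U_k\in\mf n_s$ and $U_i,U_j\notin\mf n_s$, then \eqref{eq:killing} gives
$$2\ip{\nabla_{U_i}U_k,U_j}=\mu_{ik}^j+\mu_{ij}^k+\mu_{kj}^i=\mu_{ij}^k .$$
Lemma \ref{lem:bochner} for $\mf n_s$ therefore reads
\begin{align*}
\Delta\varphi_s+\ip{\Ric,\Pi_s}={}&-\tfrac14\sum_{\lambda_i,\lambda_j,\lambda_k\geq b_s}(\mu_{ij}^k)^2+\tfrac14\sum_{\lambda_i,\lambda_j<b_s\leq\lambda_k}(\mu_{ij}^k)^2\\
&+2\sum_a\sum_{\lambda_j<b_s\leq\lambda_i}\ip{L_{x_a}U_i,U_j}^2+\sum_{a,b}\sum_{\lambda_i\geq b_s}\ip{\nabla_{x_a}U_i,x_b}^2 .
\end{align*}
Multiply by $b_s-b_{s-1}$ and sum over $s$. If $\mu_{ij}^k\neq0$, then $\lambda_k\geq\lambda_i+\lambda_j$ by Lemma \ref{lem:beta}(b), and $\frac14(\mu_{ij}^k)^2$ receives the coefficient $-\min(\lambda_i,\lambda_j)+\lambda_k-\max(\lambda_i,\lambda_j)$. Thus
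$$\mathcal E=\tfrac14\sum(\lambda_k-\lambda_i-\lambda_j)(\mu_{ij}^k)^2+\sum|\lambda_i-\lambda_j|\ip{L_{x_a}U_i,U_j}^2+\sum\lambda_i\ip{\nabla_{x_a}U_i,x_b}^2 .$$
All terms are non-negative. The first sum vanishes only if $\beta_p$ is a derivation, and the second only if $\beta_p$ commutes with the $L_x$. As $\lambda_i>0$, and $\ip{[x,y],U}=-2\ip{\nabla_xU,y}$ for horizontal fields $x,y$, the vanishing of the third gives integrability.
\end{proof}

\subsection*{The horizontal leaves}
We claim that each horizontal leaf meets each $N$-orbit exactly once. By \eqref{eq:key}, $\Lie_Vg=2|c|\beta$. So $V$ is complete, and its flow $\Phi_t$ permutes the $N$-orbits. For a horizontal field $x$ and $U\in\mf n$ we have $0=(\Lie_Vg)(x,U)=-\ip{[V,x],U}$, so $\Phi_t$ also preserves the horizontal distribution. Consequently, $\Phi_t$ preserves the length of horizontal vectors, and for $t\geq0$ it stretches vertical vectors by a factor of at least $e^{|c|b_1t}$.

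Suppose a horizontal curve of length $\ell$ joins $p$ to a point $p'\in N\cdot p$. Then $\Phi_t(p)$ and $\Phi_t(p')$ lie in one orbit, at distance at most $\ell$ in $M$. Since $N$ acts properly and $P$ acts cocompactly, their intrinsic distance in that orbit is bounded by a constant depending only on $\ell$. But this distance is at least $e^{|c|b_1t}$ times the intrinsic distance from $p$ to $p'$. So $p=p'$. As paths in $Q$ lift horizontally, the claim follows.

We identify $Q$ with one leaf. Then
$$M=N\times Q,\qquad g=h_q+g_Q,$$
and $Q=\{e\}\times Q$ is totally geodesic. Evaluation along $Q$ identifies $\mf n$ with the Lie algebra of left-invariant fields on $N$, up to the sign of the bracket, which does not affect derivations. Since the $L_x$ commute with $\beta$, the orthogonal complement of each $\mf n_s$ does not change along $Q$. So $\beta\in\End(\mf n)$ is constant on $Q$.

We record the formulas for a metric $h_q+g_Q$ on $K\times Q$, where $K$ is any Lie group; they will be applied to both $N$ and $S$. Let $\varphi=\frac12\log\det h_q$, let $f=\varphi-w$ for a function $w$ on $Q$, and put $\tau=\dv L+L_{\nabla w}$. For $x,y\in TQ$ and $U\in T_eK$, O'Neill's equations \cite[9.36]{Bes87} become
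\begin{equation}\label{eq:oneill}
\begin{aligned}
\Ric_f(x,y)&=\ric_Q(x,y)-\nabla^2w(x,y)-\tr(L_xL_y),\\
\Ric_f|_{T_eK}&=\Ric(K,h_q)-\tau,\\
\Ric_f(x,U)&=\tr(L_x\circ\ad U)-\tr\ad(L_xU).
\end{aligned}
\end{equation}
On functions of $q$ we have $\Delta_f=\Delta_Q+\nabla w$. Let $\xi$ be a fixed tensor over $T_eK$, and let a dot denote the natural action of endomorphisms on tensors. The $h_q$-norm of $\xi$ satisfies $x|\xi|^2=2\ip{L_x\cdot\xi,\xi}$. Differentiating again gives
\begin{equation}\label{eq:convex}
\Delta_f|\xi|^2=2\ip{\tau\cdot\xi,\xi}+4\sum_a|L_{x_a}\cdot\xi|^2 .
\end{equation}

\subsection*{The nilpotent orbits}

\begin{lemma}\label{lem:nil}
The function $w$ is constant, each $L_x$ is a derivation of $\mf n$, and
\begin{equation}\label{eq:reduced}
\Ric+\nabla^2\varphi=c(\Id-\beta),\qquad\dv L=0,\qquad\ric_Q(x,y)=c\ip{x,y}+\tr(L_xL_y).
\end{equation}
\end{lemma}

\begin{proof}
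Since $\mathcal E=0$, \eqref{eq:key} gives $\Delta_f\psi=0$. For horizontal $x$ we have $(\dv_fg)(x)=-df(x)$ and $(\dv_f\beta)(x)=-\ip{\beta,L_x}=-d\psi(x)$. So \eqref{eq:bianchi} and \eqref{eq:key} show that $\scal_f+2c(f-\psi)$ is constant. As $\tr\Ric_f$ is constant, this says
$$\Delta_f(f-\psi)=2|c|(f-\psi)+\text{const}.$$
Evaluating at a maximum and at a minimum shows that the invariant function $f-\psi$ is constant.

By \eqref{eq:key} and \eqref{eq:oneill}, $\tau=\Ric(N,h_q)-c(\Id-\beta)$. Since $\beta$ is constant, $\Delta_f(\varphi-\psi)=\ip{\Id-\beta,\tau}$. Let $\mu$ be the bracket of $\mf n$. The formula for the Ricci curvature of a nilpotent group is $\ip{A\cdot\mu,\mu}=4\ip{\Ric(N,h_q),A}$, for symmetric $A$; see \cite{Lau10}. Hence \eqref{eq:convex} gives
$$\Delta_f\Big(\tfrac18|\mu|^2-c(\varphi-\psi)\Big)=|\tau|^2+\tfrac12\sum_a|L_{x_a}\cdot\mu|^2 .$$
The function in parentheses is invariant, hence constant. So $\tau=0$ and the $L_x$ are derivations. Then $\Delta_f(\varphi-\psi)=0$, so $\varphi-\psi$ is constant, and so is $w=(\varphi-\psi)-(f-\psi)$. Now \eqref{eq:reduced} follows from \eqref{eq:key} and \eqref{eq:oneill}.
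\end{proof}

\subsection*{The solvable group}
The group $P$ permutes the horizontal leaves, and $N$ permutes them simply transitively. So we may identify $\Lambda$ with the stabilizer of $Q$ in $P$. Its Lie algebra $\mf z\oplus\mf k$ then consists of the fields in $\mf p$ tangent to $Q$. By Lemma \ref{lem:group}(b), $\Lambda$ fixes $\mf z$ pointwise and preserves an inner product on $\mf z\oplus\mf k$.

\begin{lemma}\label{lem:parallel}
Every $Z\in\mf k$ vanishes on $Q$. Every $Z\in\mf z$ restricts to a parallel gradient field on $Q$, and $L_Z\in\End(\mf n)$ is constant on $Q$ and commutes with all the $L_x$.
\end{lemma}

\begin{proof}
For $Z\in\mf z\oplus\mf k$, let $A_Z=\ad Z|_{\mf n}$. As $Z$ is Killing, $L_Z=\frac12(A_Z+A_Z^t)$, the transpose being taken with respect to $h_q$. The sum of $|A_Z|^2$ over an orthonormal basis of $\mf z\oplus\mf k$ is $\Lambda$-invariant, and it is subharmonic by \eqref{eq:convex}. So it is constant, and $[L_x,A_Z]=0$ for all $x$ and $Z$. Transposing gives $[L_x,A_Z^t]=0$, and hence $\partial_xA_Z^t=2[A_Z^t,L_x]=0$. Thus $L_Z$ is constant and commutes with all the $L_x$. Taking $x=Z$ shows that $A_Z$ is normal.

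By \eqref{eq:reduced}, Bochner's formula for the Killing field $Z$ on $Q$ reads
\begin{equation}\label{eq:Z}
\tfrac12\Delta_Q|Z|^2=|\nabla Z|^2+|c||Z|^2-|L_Z|^2 .
\end{equation}
For $Z\in\mf k$, the normal operator $A_Z$ has imaginary eigenvalues, so $L_Z=0$. Sum \eqref{eq:Z} over an orthonormal basis of $\mf k$ and evaluate at a maximum of the invariant function $\sum|Z|^2$. This shows that $\mf k$ vanishes on $Q$.

Now let $Z\in\mf z$, and put $m=\tr L_Z^2$, a constant. At a maximum of the invariant function $|Z|^2$, \eqref{eq:Z} gives $|c||Z|^2\leq m$. So this bound holds everywhere. Let $\mf n^\lambda$ be the eigenspaces of $L_Z$, and define
$$\rho=\tfrac12\sum_\lambda\lambda\log\det(h|_{\mf n^\lambda}),\qquad\text{so that}\qquad d\rho(x)=\tr(L_ZL_x).$$
Then $\nabla\rho$ is $\Lambda$-invariant, and $\rho$ is harmonic on $Q$ because $\dv L=0$. Bochner's formula gives
$$\tfrac12\Delta_Q|\nabla\rho|^2=|\nabla^2\rho|^2-|c||\nabla\rho|^2+|L_{\nabla\rho}|^2 .$$
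At a maximum of $|\nabla\rho|^2$ we therefore have
$$|\nabla\rho|^4=\big(\tr L_ZL_{\nabla\rho}\big)^2\leq m\,|L_{\nabla\rho}|^2\leq m|c||\nabla\rho|^2 .$$
So $|\nabla\rho|^2\leq m|c|$ everywhere. Since $\ip{\nabla\rho,Z}=m$, the two bounds combine to give
$$\big|\nabla\rho-|c|Z\big|^2\leq m|c|-2m|c|+m|c|=0 .$$
Hence $|c|Z=\nabla\rho$ is both a Killing field and a gradient, and so it is parallel.
\end{proof}

Let $\mf a$ be the Euclidean space of parallel fields obtained by restricting $\mf z$ to $Q$. As these are gradients and $Q$ is complete, $Q$ splits isometrically as $\mf a\times B$, with $B$ complete and connected. The $L_z$, $z\in\mf a$, are commuting symmetric derivations of $\mf n$, and
$$h_{(z,b)}=h_{(0,b)}(e^{2L_z}\,\cdot\,,\,\cdot\,).$$
Let $\alpha_z\in\Aut(N)$ have differential $e^{-L_z}$. The group $S=N\rtimes_\alpha\mf a$ is simply-connected and completely solvable. It acts isometrically on $M=N\times\mf a\times B$ by
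$$(n',z')\cdot(n,z,b)=(n'\alpha_{z'}(n),\,z'+z,\,b).$$
Thus $M=S\times B$ and $g=h_b+g_B$, where $h_b$ is the orthogonal sum of $h_{(0,b)}$ and the inner product of $\mf a$.

We check (i)--(iv). For $x\in TB$, the shape operator of the $S$-orbits is $L_x$, extended by zero on $\mf a$. It is a derivation of $\mf s$, since it commutes with the $L_z$. As the $L_z$ are constant, $\dv L=0$ on $B$. Next, $\varphi(z,b)=\tr L_z+\varphi_B(b)$. The gradient of the first summand is some $z_0\in\mf a$, so its Hessian on $M$ is $L_{z_0}$ on $\mf n$ and zero on $TQ$. By \eqref{eq:reduced},
\begin{equation}\label{eq:final}
\Ric+\nabla^2\varphi_B=c\Id+D,\qquad D|_{\mf n}=-c\beta-L_{z_0},\quad D|_{\mf a\oplus TB}=0 .
\end{equation}
Here $D$ is a derivation of $\mf s$, because $D|_{\mf n}$ is a derivation commuting with the $L_z$. Compare \eqref{eq:final} with \eqref{eq:oneill} for $S\times B$ and $w=0$. The first line gives the rest of (iii), and the second gives (i). The third gives the rest of (ii), as $\tr\ad(L_xU)=\tr[L_x,\ad U]=0$.

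An element $\gamma\in\Lambda$ fixes the fields in $\mf a$. So it acts by $(n,z,b)\mapsto(\gamma n\gamma^{-1},z+z_\gamma,\gamma_B(b))$, with $\gamma_B\in\Isom(B)$, and its action on $\mf n$ commutes with the $L_z$. Composing with $(e,-z_\gamma)\in S$ gives an isometry of the form in (iv). As $\Lambda$ acts cocompactly on $Q$, this proves (iv).

\subsection*{The orbits of $G_0$}
For $Y\in\mf g$, let $Y^\top$ be the component of $Y|_Q$ tangent to $Q$. It is a Killing field of $Q$, since $Q$ is totally geodesic. For $Z\in\mf z$, the flow of $Z$ preserves $Q$, so $[Z,Y]^\top=[Z,Y^\top]$. Since $Z$ is parallel on $Q$,
$$[Z,[Z,Y]]^\top=\nabla_Z\nabla_ZY^\top=\pm R^Q(Z,Y^\top)Z=0 .$$

The image of $\mf z\oplus\mf n=\rad\mf p$ in $\mf g/\mf r$ contains $\mf a_0$. The image of $\mf n$ lies in $\mf n_0$, the nilradical of the parabolic subalgebra. So some $Z\in\mf z$ maps to a regular element of $\mf a_0$ plus an element of $\mf n_0$. The eigenvalues of $\ad Z$ on $\mf g/\mf p$ are the values of the negative restricted roots on that regular element, and so are non-zero. Hence $\mf g=\mf p+(\ad Z)^2\mf g$. By Lemma \ref{lem:parallel}, it follows that $Y^\top\in\mf a$ for every $Y\in\mf g$.

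Thus all Killing fields are tangent to the $S$-orbits along $Q$. Translating by $S\subset G_0$, the same holds everywhere. So $S$ and $G_0$ have the same orbits.

\subsection*{The converse}
Assume (i)--(iv). Then \eqref{eq:oneill}, with $w=0$, gives $\Ric+\nabla^2\varphi_B=c\Id+D$, which is \eqref{eq:main}. Let $W$ be the vector field on $S\times B$ whose flow is given by the automorphisms of $S$ with differentials $e^{tD}$. By (i), $D$ is symmetric for every $h_b$, so $\frac12\Lie_Wg=D$. Therefore $H+W$ is a soliton field. The isometries in (iv), together with $S$, generate a cocompact group. This completes the proof of Theorem \ref{thm:main}.\qed

\section{The proofs of the corollaries and of Theorem \ref{thm:example}}

Write the expanding soliton $M$ as in Theorem \ref{thm:main}. The function $\varphi_B$ is harmonic on $B$, since $d\varphi_B=\tr L$. Hence $\dv_MH=-|H|^2$, and the trace of \eqref{eq:main} is
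\begin{equation}\label{eq:scal}
\scal=c\dim M+\tr D-|H|^2 .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:algebraic}]
The cases $c\geq0$ were treated in Section 2. For $c<0$, the soliton fields are $H+W+Y$ with $Y\in\mf g$. Both $W$ and $Y$ are tangent to the $G_0$-orbits, while $H$ is normal to them. So a semi-algebraic soliton has $H=0$. If $H=0$, then $W$ is a soliton field which vanishes on $\{e\}\times B$, and there $\nabla W=D$ is symmetric. The translates of $W$ by $S$ show that $M$ is algebraic, and $\Ric=c\Id+D$ has constant eigenvalues.

The field $H$ is $G$-invariant, being the mean curvature of the $G_0$-orbits. If $G$ is unimodular, Lemma \ref{lem:integration}(a), applied to the action of $G$ on $M$, gives $\int_{M/G}|H|^2=0$. In general, $\gamma\mapsto\varphi_B\circ\gamma-\varphi_B$ is a homomorphism $G/G_0\to\R$. If it is trivial, then $\varphi_B$ is invariant and harmonic on $B$, hence constant, and $H=0$.
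\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:splitting}]
Here $B=M/G_0$ is compact. For $U\in\mf s$, \eqref{eq:convex} gives $\Delta_B\,h_b(U,U)=4\sum_a|L_{x_a}U|^2$. So $L=0$ and $g$ is a product metric. By (i) and (iii), the factors are a solvsoliton and an Einstein manifold. As $H=0$, the product is algebraic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Suppose $\dim M\leq3$ and $H\neq0$. Then $S$ is non-trivial, and $B$ is non-compact by the previous proof. If $B=\R$, then $\dv L=0$ says that $L_{\partial_t}$ is a constant derivation. The translations of $B$ then lift to a one-parameter group of isometries of $M$, contradicting $B=M/G_0$. Otherwise $\dim B=2$ and $\dim S=1$. By (iii), $d\varphi_B\otimes d\varphi_B$ is then pointwise a multiple of $g_B$, so it is zero. This contradicts $H\neq0$.

For the examples, let $(\Sigma,g_0)$ be a closed oriented hyperbolic surface and $\omega\not\equiv0$ a holomorphic one-form on it. On the universal cover $B$, write $\omega=d\theta_1+i\,d\theta_2$ with $\theta_1,\theta_2$ real and harmonic. Then $d\theta_1^2+d\theta_2^2=q\,g_0$ for a smooth function $q\geq0$ on $\Sigma$. The equation
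$$\Delta_{g_0}v=e^{2v}-1-q$$
on $\Sigma$ has the subsolution $0$ and a large constant supersolution, so it has a smooth solution. The metric $g_B=e^{2v}g_0$ satisfies
$$\ric_B=(-1-\Delta_{g_0}v)\,g_0=-g_B+d\theta_1^2+d\theta_2^2,$$
and the $\theta_j$ are still harmonic for it. On $\R^2\times B$, consider
$$g=e^{2\theta_1}ds_1^2+e^{2\theta_2}ds_2^2+g_B .$$
Conditions (i)--(iii) hold with $S=\R^2$, $c=-1$, $D=\Id$ and $L=\operatorname{diag}(d\theta_1,d\theta_2)$. A deck transformation of $B$ changes each $\theta_j$ by a constant, which is compensated by rescaling $s_j$. So (iv) holds, and $g$ is a cocompact expanding soliton. By \eqref{eq:scal},
$$\scal=-2-|d\theta_1+d\theta_2|^2 .$$
The form $d\theta_1+d\theta_2=\operatorname{Re}((1-i)\omega)$ vanishes exactly at the zeros of $\omega$. These form a non-empty finite subset of $\Sigma$, as the genus is at least two. So the scalar curvature is not constant, and by Corollary \ref{cor:algebraic} the soliton is not semi-algebraic. Products with $\R^{n-4}$ give examples in every dimension $n\geq4$.
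\end{proof}

\end{document}
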